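\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{assum}{Assumption}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Linf}{L^{2,\eta}_{\mathcal{F}_\infty}}
\newcommand{\LY}{L^{2,\eta}_{\mathbb{F}}}
\newcommand{\LZ}{\mathscr{L}^{2,\eta}_{\mathbb{F}}}
\newcommand{\MM}{\mathcal{M}^{2,\eta}_{\mathbb{F}}}
\numberwithin{equation}{section}

\title{A short proof of the well-posedness of infinite horizon\\ backward stochastic Volterra integral equations}
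\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamaguchi proved, by the method of continuation, that an infinite horizon backward stochastic Volterra integral equation (BSVIE) with singular Lipschitz kernels has a unique adapted M-solution in a weighted $L^2$-space. We obtain his theorem from one application of Banach's fixed point theorem. The unknown pair $(Y,Z)$ is replaced by the single non-adapted process $Y(t)+\int_t^\infty Z(t,s)\rd W(s)$, for which the equation is a contraction. From stochastic analysis we use only It\^o's isometry and the martingale representation of one random variable. The proof covers a slightly larger range of weights and discount rates, and the a priori estimates follow from it.
\end{abstract}

\noindent\textbf{Keywords:} Backward stochastic Volterra integral equation; infinite horizon; adapted M-solution; contraction mapping.


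\section{Introduction}

Backward stochastic Volterra integral equations (BSVIEs) generalize backward stochastic differential equations (BSDEs) by letting the data depend on a second time variable. Their study on a finite horizon began with Lin~\cite{Li02} and Yong~\cite{Yo06,Yo08}. Hamaguchi~\cite{Ha21} introduced the \emph{infinite horizon BSVIE}
\begin{equation}\label{BSVIE}
Y(t)=\psi(t)+\int^\infty_te^{-\lambda(s-t)}g(t,s,Y(s),Z(t,s),Z(s,t))\rd s-\int^\infty_tZ(t,s)\rd W(s),\quad t\geq0,
\end{equation}
with \emph{free term} $\psi$, \emph{driver} $g$ and \emph{discount rate} $\lambda\in\bR$. He used it as the adjoint equation in discounted control problems for stochastic Volterra equations. Since the driver involves $Z(s,t)$, the equation is of \emph{Type-II}, and $Z$ must be specified on both sides of the diagonal. Following Yong~\cite{Yo08}, one looks for an \emph{adapted M-solution}, which also satisfies
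\begin{equation}\label{M intro}
Y(t)=\bE[Y(t)]+\int^t_0Z(t,s)\rd W(s).
\end{equation}

The main theorem of \cite{Ha21} is its Theorem~3.7 (we use the numbering of the arXiv version). Fix a weight $e^{2\eta t}$, and let $a,b,c$ be the discounted norms of the three Lipschitz kernels of $g$, defined in \eqref{abc} below. The theorem states that, if $a+b+c<1$, then \eqref{BSVIE} has exactly one adapted M-solution in the weighted $L^2$-space, for every free term that is square integrable with this weight. The proof in \cite{Ha21} has four parts: an estimate for the driver, a priori and stability estimates, a three-step approximation argument for $g=0$, and the method of continuation. The last part moves through the drivers $\gamma g$, $0\leq\gamma\leq1$, and each of its steps is an iteration that calls on the solvability obtained in the step before.

In this paper we take as the unknown the non-adapted process
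\begin{equation*}
\xi(t)=Y(t)+\int^\infty_tZ(t,s)\rd W(s).
\end{equation*}
It ranges over a plain weighted $L^2$-space, with no constraint such as \eqref{M intro}, and it determines the pair through a linear map, $(Y,Z)=R\xi$. If $G(Y,Z)$ denotes the Lebesgue integral in \eqref{BSVIE}, the equation reads
\begin{equation*}
\xi=\psi+G(R\xi).
\end{equation*}
The right-hand side has Lipschitz constant at most $\sqrt{(a+c)^2+b^2}\leq a+b+c$, and this proves the theorem (see Theorem~\ref{theo: main}). Neither continuation nor a priori estimates are needed. The two remaining ingredients are counterparts of Lemmas~3.2 and~3.5 of \cite{Ha21}, and we prove both in full by shorter arguments. The three terms of $G$ are estimated together by Minkowski's inequality in the lag $s-t$. The map $R$ is written down for products $\xi(t)=f(t)\zeta$ and extended by density, which settles joint measurability without any regularization in time.

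We now describe the relation to earlier work. The idea of turning a backward equation into a fixed point problem for a terminal random variable is taken from Cheridito and Nam~\cite[Theorem~2.3]{ChNa17}, who treat equations with one time variable on a finite horizon. A related reformulation is due to Liang, Lyons, and Qian~\cite{LiLyQi11}. Our $\xi(t)$ is such a random variable for each $t$. The norm that $\xi$ induces on pairs is the weighted form of an equivalent norm used by Yong~\cite{Yo08}. The relations \eqref{isometry} that describe it also appear in the proof of \cite[Proposition~3.4]{Ha21}, but the iteration in \cite{Ha21} is run in the product Hilbert norm. In that norm the direct iteration can fail to be a contraction (see Example~\ref{exam: norm}).

Contraction arguments are, of course, common for BSVIEs. On a finite horizon, Wang and Shi~\cite{WaSh10} shortened Yong's construction to a single contraction, using a family of BSDEs and a sufficiently large exponential weight. Wang and Zheng~\cite{WaZh23} treat singular kernels by subdividing the time interval. On the infinite horizon, Djaber, Nawel, and Yakhlef~\cite{DjNaYa26} use a family of BSDEs and a large weight for equations with jumps whose driver is uniformly Lipschitz and does not involve $Z(s,t)$, while Yakhlef and Ardjani~\cite{YaAr26} study linear equations. These works do not cover Hamaguchi's theorem, in which the weight is prescribed, and we know of no earlier proof of it other than the original one.

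Section~\ref{subsection: well-posedness} contains the whole proof. Section~\ref{subsection: estimates} recovers the a priori estimates of \cite{Ha21}, and Section~\ref{subsection: examples} gives two examples, one on the choice of norm and one on the threshold.


\subsection*{Notation}

Let $W$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\cF,\bP)$, let $\bF=(\cF_t)_{t\geq0}$ be its augmented filtration, and put $\cF_\infty:=\bigvee_{t\geq0}\cF_t$. Matrices carry the Frobenius norm. The dimension $m$ and the numbers $\eta,\lambda\in\bR$ are fixed. For jointly measurable processes with one and with two time variables, we write
\begin{equation*}
\|y\|^2:=\bE\Bigl[\int^\infty_0e^{2\eta t}|y(t)|^2\rd t\Bigr],\qquad
\|z\|^2:=\bE\Bigl[\int^\infty_0e^{2\eta t}\int^\infty_0|z(t,s)|^2\rd s\rd t\Bigr].
\end{equation*}
We split $z$ along the diagonal into $z^+(t,s):=z(t,s)\mathbf{1}_{\{s\geq t\}}$ and $z^-(t,s):=z(t,s)\mathbf{1}_{\{s<t\}}$.

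We use the following Hilbert spaces of processes with finite norm, in which processes that agree almost everywhere are identified:
\begin{itemize}
\item $\Linf$, the $\bR^m$-valued $\cF_\infty\otimes\cB([0,\infty))$-measurable processes;
\item $\LY$, the adapted elements of $\Linf$;
\item $\LZ$, the $\bR^{m\times d}$-valued measurable $z(\cdot,\cdot)$ with $z(t,\cdot)$ adapted for a.e.\ $t$.
\end{itemize}
The space $\MM$ consists of the pairs $(y,z)\in\LY\times\LZ$ with
\begin{equation}\label{M}
y(t)=\bE[y(t)]+\int^t_0z(t,s)\rd W(s).
\end{equation}
Identities of this kind are meant to hold a.s.\ for a.e.\ $t\geq0$. As usual, a jointly measurable process whose values are $\cF_\infty$-measurable at almost all times is identified with its $\cF_\infty\otimes\cB$-measurable version.

For a measurable $K:[0,\infty)\to[0,\infty)$, $p\in\{1,2\}$ and $\rho\in\bR$, set
\begin{equation*}
[K]_p(\rho):=\Bigl(\int^\infty_0e^{-p\rho\tau}K(\tau)^p\rd\tau\Bigr)^{1/p}\in[0,\infty].
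\end{equation*}

We use the martingale representation theorem in its classical form \cite[Chapter~V, \S3]{ReYo99}: for every $\zeta\in L^2(\Omega,\cF_\infty,\bP;\bR^m)$ there is a predictable $\bR^{m\times d}$-valued process $h$ such that
\begin{equation}\label{MRT}
\bE\Bigl[\int^\infty_0|h(s)|^2\rd s\Bigr]<\infty\quad\text{and}\quad\zeta=\bE[\zeta]+\int^\infty_0h(s)\rd W(s).
\end{equation}


\section{Infinite horizon BSVIEs}

Our hypotheses on the driver are those of \cite[Assumption~2]{Ha21}.

\begin{assum}\label{assum}
\begin{itemize}
\item[(i)]
The $\bR^m$-valued map $g$ is jointly measurable in $\omega\in\Omega$, $0\leq t\leq s<\infty$ and $(y,z_1,z_2)\in\bR^m\times\bR^{m\times d}\times\bR^{m\times d}$.
\item[(ii)]
Each random variable $g(t,s,y,z_1,z_2)$ is $\cF_s$-measurable.
\item[(iii)]
There are measurable kernels $K_y,K_{z_1},K_{z_2}:[0,\infty)\to[0,\infty)$, with $[K_y]_1(\rho)$, $[K_{z_1}]_2(\rho)$ and $[K_{z_2}]_2(\rho)$ finite for some $\rho$, such that, outside a null set of $(\omega,t,s)$ and for all values of the other arguments,
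\begin{align*}
&|g(t,s,y,z_1,z_2)-g(t,s,y',z'_1,z'_2)|\\
&\qquad\leq K_y(s-t)|y-y'|+K_{z_1}(s-t)|z_1-z'_1|+K_{z_2}(s-t)|z_2-z'_2|.
\end{align*}
\item[(iv)]
Outside a null set of $(\omega,t,s)$, we have $g(t,s,0,0,0)=0$.
\end{itemize}
\end{assum}

\begin{defi}
An \emph{adapted M-solution of \eqref{BSVIE} in $\MM$} is a pair $(Y,Z)\in\MM$ such that, a.s.\ for a.e.\ $t\geq0$, the Lebesgue integral in \eqref{BSVIE} exists and \eqref{BSVIE} holds.
\end{defi}


\subsection{Well-posedness by a single contraction}\label{subsection: well-posedness}

Put
\begin{equation}\label{abc}
a:=[K_y]_1(\eta+\lambda),\quad b:=[K_{z_1}]_2(\lambda),\quad c:=[K_{z_2}]_2(\eta+\lambda),\quad\kappa:=\sqrt{(a+c)^2+b^2}.
\end{equation}
The domain $\cR_g$ of \cite{Ha21} is the set of $(\eta,\lambda)$ for which $a+b+c<1$. Since $\kappa\leq a+b+c$, we have $\kappa<1$ on $\cR_g$. We begin with the integral term
\begin{equation*}
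G(y,z)(t):=\int^\infty_te^{-\lambda(s-t)}g(t,s,y(s),z(t,s),z(s,t))\rd s.
\end{equation*}

\begin{lemm}\label{lemm: G}
Let Assumption~\ref{assum} be in force, and let $a,b,c$ be finite. Then $G$ maps $\MM$ into $\Linf$. For two pairs in $\MM$ with difference $(\bar y,\bar z)=(y,z)-(y',z')$,
\begin{equation}\label{Lipschitz}
\|G(y,z)-G(y',z')\|\leq a\|\bar y\|+b\|\bar z^+\|+c\|\bar z^-\|.
\end{equation}
\end{lemm}

\begin{proof}
For $\tau\geq0$, regard $\bar y(t+\tau)$, $\bar z(t,t+\tau)$ and $\bar z(t+\tau,t)$ as processes in $t$. A change of variables and Tonelli's theorem give $e^{\eta\tau}\|\bar y(\cdot+\tau)\|\leq\|\bar y\|$ and
\begin{equation*}
\int^\infty_0\|\bar z(\cdot,\cdot+\tau)\|^2\rd\tau=\|\bar z^+\|^2,\qquad
\int^\infty_0e^{2\eta\tau}\|\bar z(\cdot+\tau,\cdot)\|^2\rd\tau=\|\bar z^-\|^2.
\end{equation*}
Let $\bar g(t,s)$ be the difference of the values of the driver along the two pairs. We apply Minkowski's integral inequality and (iii), and then the Cauchy--Schwarz inequality in $\tau$ to the two terms containing $\bar z$:
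\begin{align*}
&\Bigl\|\int^\infty_0e^{-\lambda\tau}|\bar g(\cdot,\cdot+\tau)|\rd\tau\Bigr\|\\
&\quad\leq\int^\infty_0e^{-\lambda\tau}\Bigl\{K_y(\tau)\|\bar y(\cdot+\tau)\|+K_{z_1}(\tau)\|\bar z(\cdot,\cdot+\tau)\|+K_{z_2}(\tau)\|\bar z(\cdot+\tau,\cdot)\|\Bigr\}\rd\tau\\
&\quad\leq a\|\bar y\|+b\|\bar z^+\|+c\|\bar z^-\|.
\end{align*}
By (iv), the case $(y',z')=(0,0)$ shows that the integral $G(y,z)$ converges absolutely almost everywhere and has finite norm. Its integrand is jointly measurable, and is $\cF_s$-measurable for a.e.\ $(t,s)$, so $G(y,z)\in\Linf$. The general case gives \eqref{Lipschitz}.
\end{proof}

The second lemma provides the change of unknown.

\begin{lemm}\label{lemm: R}
For each $\xi\in\Linf$ there is exactly one pair $R\xi=(y,z)\in\MM$ such that
\begin{equation}\label{representation}
\xi(t)=y(t)+\int^\infty_tz(t,s)\rd W(s).
\end{equation}
The map $R$ is linear, and
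\begin{equation}\label{isometry}
\|y\|^2+\|z^+\|^2=\|\xi\|^2,\qquad\|z^-\|\leq\|y\|.
\end{equation}
\end{lemm}

\begin{proof}
In each of \eqref{representation} and \eqref{M}, the two terms on the right are orthogonal in $L^2(\Omega)$. By It\^o's isometry, any pair in $\MM$ that satisfies \eqref{representation} therefore satisfies \eqref{isometry}. Both equations are linear. Hence the pair is unique, the set $D$ of those $\xi$ for which it exists is a linear subspace, and $R$ is linear and bounded on $D$.

\emph{The subspace $D$ is dense.} Let $\xi(t)=f(t)\zeta$, where $f\in L^2([0,\infty),e^{2\eta t}\mathrm{d}t)$ is scalar and deterministic and $\zeta\in L^2(\Omega,\cF_\infty,\bP;\bR^m)$. With $h$ as in \eqref{MRT}, the pair
\begin{equation*}
y(t)=f(t)\Bigl(\bE[\zeta]+\int^t_0h(s)\rd W(s)\Bigr),\qquad z(t,s)=f(t)h(s)
\end{equation*}
lies in $\MM$ and satisfies \eqref{representation}. Such products span a dense subspace of $\Linf$, because it is the $L^2$-space of a product of two $\sigma$-finite measures.

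\emph{The subspace $D$ is closed.} Let $\xi_n\in D$ converge to $\xi$. Since $R$ is bounded, $(y_n,z_n):=R\xi_n$ has a limit $(y,z)$ in $\LY\times\LZ$. Along a subsequence, for a.e.\ $t$,
\begin{equation*}
\bE\Bigl[|\xi_n(t)-\xi(t)|^2+|y_n(t)-y(t)|^2+\int^\infty_0|z_n(t,s)-z(t,s)|^2\rd s\Bigr]\to0.
\end{equation*}
By It\^o's isometry, \eqref{M} and \eqref{representation} pass to the limit for a.e.\ $t$, and so $\xi\in D$.
\end{proof}

The two lemmas combine to give the main result, which contains \cite[Theorem~3.7]{Ha21}.

\begin{theo}\label{theo: main}
Let Assumption~\ref{assum} be in force, and let $\kappa<1$, as is the case whenever $(\eta,\lambda)\in\cR_g$. Then, for every $\psi\in\Linf$, equation \eqref{BSVIE} has exactly one adapted M-solution in $\MM$.
\end{theo}

\begin{proof}
Let $\xi,\xi'\in\Linf$ and $(\bar y,\bar z):=R(\xi-\xi')$. By \eqref{Lipschitz}, \eqref{isometry} and the Cauchy--Schwarz inequality in $\bR^2$,
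\begin{equation}\label{contraction}
\|G(R\xi)-G(R\xi')\|\leq(a+c)\|\bar y\|+b\|\bar z^+\|\leq\kappa\|\xi-\xi'\|.
\end{equation}
Banach's fixed point theorem yields a unique $\xi\in\Linf$ with
\begin{equation}\label{fixed point}
\xi=\psi+G(R\xi).
\end{equation}
For $(Y,Z):=R\xi$, substituting \eqref{representation} on the left of \eqref{fixed point} gives \eqref{BSVIE}.

Conversely, let $(Y',Z')\in\MM$ be any solution, and put $\xi':=\psi+G(Y',Z')\in\Linf$. Equation \eqref{BSVIE} says that $R\xi'=(Y',Z')$. Thus $\xi'$ solves \eqref{fixed point}, whence $\xi'=\xi$ and $(Y',Z')=(Y,Z)$.
\end{proof}

\begin{rem}
The condition $\kappa<1$ is strictly weaker than $a+b+c<1$: it allows $a+c=b=2/3$, for instance. This gain comes only from the last inequality in \eqref{contraction}, which could also be inserted into the argument of \cite{Ha21}.
\end{rem}


\subsection{A priori estimates}\label{subsection: estimates}

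The estimates of \cite[Proposition~3.4]{Ha21} played no part above. They follow from \eqref{contraction}, with $\kappa$ in place of $a+b+c$ in the constant.

\begin{prop}
In the setting of Theorem~\ref{theo: main}, the solution satisfies
\begin{equation}\label{a priori}
\bigl(\|Y\|^2+\|Z\|^2\bigr)^{1/2}\leq\frac{\sqrt2}{1-\kappa}\|\psi\|.
\end{equation}
Moreover, let $(Y',Z')\in\MM$ be an adapted M-solution for the same $\lambda$, a free term $\psi'\in\Linf$ and a driver $g'$ satisfying Assumption~\ref{assum}. Writing $G'$ for the integral term built from $g'$, we have
\begin{equation}\label{stability}
\bigl(\|Y-Y'\|^2+\|Z-Z'\|^2\bigr)^{1/2}\leq\frac{\sqrt2}{1-\kappa}\bigl\|\psi-\psi'+G(Y',Z')-G'(Y',Z')\bigr\|.
\end{equation}
\end{prop}

\begin{proof}
The measurable process $\xi':=\psi'+G'(Y',Z')$ satisfies $\xi'(t)=Y'(t)+\int^\infty_tZ'(t,s)\rd W(s)$. It therefore lies in $\Linf$, and $R\xi'=(Y',Z')$. Let $\xi$ solve \eqref{fixed point}, and let $\delta$ be the process inside the norm on the right of \eqref{stability}. Then $\xi-\xi'=G(R\xi)-G(R\xi')+\delta$, so \eqref{contraction} gives $\|\xi-\xi'\|\leq\|\delta\|/(1-\kappa)$. By \eqref{isometry}, the left-hand side of \eqref{stability} is at most $\sqrt2\|\xi-\xi'\|$. This proves \eqref{stability}, and \eqref{a priori} is the case $g'=g$, $\psi'=0$, $(Y',Z')=(0,0)$.
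\end{proof}


\subsection{Examples}\label{subsection: examples}

In both examples we take $m=d=1$, $\eta=0$ and $\lambda=1$. The first shows why we measure a pair by the norm of $\xi$.

\begin{exam}[No contraction in the product Hilbert norm]\label{exam: norm}
Let $\psi=0$ and $g(t,s,y,z_1,z_2)=\alpha\,\mathrm{sgn}(W(t))\,y$, where $1/\sqrt2<\alpha<1$. Here $a=\alpha$ and $b=c=0$, so $(\eta,\lambda)\in\cR_g$. For $y(t)=e^{-\varepsilon t}$ with $\varepsilon>0$, the pair $(y,0)$ lies in $\MM$, and
\begin{equation*}
G(y,0)(t)=\frac{\alpha}{1+\varepsilon}\,\mathrm{sgn}(W(t))\,y(t).
\end{equation*}
This process is adapted and centered, so both components of $RG(y,0)$ have norm $\alpha\|y\|/(1+\varepsilon)$. Thus the Picard map $R\circ G$, which fixes $(0,0)$, multiplies the norm $(\|y\|^2+\|z\|^2)^{1/2}$ of this pair by $\sqrt2\alpha/(1+\varepsilon)$. For small $\varepsilon$ this factor exceeds $1$.
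\end{exam}

The second shows that $\kappa<1$ cannot be relaxed to $\kappa\leq1$.

\begin{exam}[No solution at the threshold]
Let $g(t,s,y,z_1,z_2)=y$ and $\psi(t)=1/(1+t)$, so that $\kappa=1$. Suppose that $(Y,Z)\in\MM$ is a solution, and put $v(t):=\int^\infty_te^{-(s-t)}\bE[Y(s)]\rd s$. The function $v$ is locally absolutely continuous, and it is bounded by the Cauchy--Schwarz inequality. Taking expectations in \eqref{BSVIE} gives $\bE[Y]=\psi+v$, hence $v'=v-\bE[Y]=-\psi$ a.e. Then $v(t)=v(0)-\log(1+t)$ is unbounded, a contradiction.
\end{exam}


\end{document}
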